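\documentclass[11pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EQ}{\mathbb{E}_{\mathbb{Q}}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
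\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mart}{\mathbf{Mart}_1}
\newcommand{\gs}{\mathsf{gs}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[A short proof of large deviations for the ground-state energy]{A short proof of the one-sided large deviations for the ground-state energy of spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Guionnet, Ko, Lacroix-A-Chez-Toine and Mourrat showed that the maximal energy of a mixed $p$-spin model with $\pm1$ spins satisfies an upper large-deviation principle whose rate function is an infimum over martingales. We give a short and self-contained proof, for every mixture and every value of the external field. It does not assume the Parisi formula, and it uses no ultrametricity, Ghirlanda--Guerra identities or cascades. The main point is that, once a weak hierarchical field is added, the relative entropy of each level lies between the overlaps just before and just after that level. A ferromagnetic rearrangement inequality then takes the place of the analysis of the zero-temperature Parisi equation.
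\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Fix $h\in\R$ and a power series $\xi(r)=\sum_{p\ge2}\beta_p^2r^p$ that converges on all of $\R$. The overlap of $\sigma,\sigma'\in\Sigma_N:=\{-1,1\}^N$ is $R=R(\sigma,\sigma'):=\sigma\cdot\sigma'/N$. Let $H_N$ be the Gaussian field on $\Sigma_N$ with
\[
\E[H_N(\sigma)]=h\sum_{i=1}^N\sigma_i,\qquad \Cov\big(H_N(\sigma),H_N(\sigma')\big)=N\xi(R).
\]
We study the upper tail of the ground-state energy
\[
L_N:=\frac1N\max_{\sigma\in\Sigma_N}H_N(\sigma).
\]
We assume that $\xi\not\equiv0$; otherwise $L_N=|h|$ and Theorem~\ref{t.ldp} below is trivial.

Let $(\Omega,(\cF_t)_{t\in[0,1]},\PP)$ be any filtered probability space with complete $\sigma$-algebras that carries an $(\cF_t)$-Brownian motion $W$. We write $\EE$ for its expectation, $\mart$ for the set of its martingales with values in $[-1,1]$, considered up to modification, and $X_t:=\int_0^t\sqrt{\xi''(u)}\,\d W_u$. For $\alpha\in\mart$, set
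\[
U(\alpha):=\EE[h\alpha_0+\alpha_1X_1],\qquad
V_t(\alpha):=\int_t^1\xi''(u)\big(\EE[\alpha_u^2]-u\big)\,\d u,\qquad V:=V_0.
\]
The variational problems below are posed on
\[
\cA:=\{\alpha\in\mart:\ V_t(\alpha)\ge0\text{ for every }t\in[0,1]\}.
\]
On this set we have $0\le V\le\xi(1)$, and $V=\xi(1)$ for the constant martingales $\pm1$.

We give new proofs of the following three theorems of Chen, Guionnet, Ko, Lacroix-A-Chez-Toine and Mourrat \cite[Theorems~1.1--1.3]{CGKLM}. The second is their main result.

\begin{theorem}[Typical value]\label{t.gs}
The limit $\gs:=\lim_{N\to\infty}\E[L_N]$ exists and equals $\sup_{\alpha\in\cA}U(\alpha)$. Exactly one martingale $\alpha^0\in\cA$ attains this supremum.
\end{theorem}

Set $\Lambda^*(\gs):=0$ and, for $r>\gs$,
\begin{equation}\label{e.rate}
\Lambda^*(r):=\inf_{\alpha\in\cA}\frac{(r-U(\alpha))^2}{2V(\alpha)},
\end{equation}
where the ratio is $+\infty$ if $V(\alpha)=0$.

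\begin{theorem}[Upper large deviations]\label{t.ldp}
For every $r\ge\gs$,
\[
\lim_{N\to\infty}-\frac1N\log\P[L_N\ge r]=\Lambda^*(r).
\]
If $r>\gs$, then exactly one martingale attains the infimum in \eqref{e.rate}.
\end{theorem}

\begin{theorem}[Behavior near the typical value]\label{t.quadratic}
For every $r>\gs$,
\[
\frac1{2\xi(1)}\le\frac{\Lambda^*(r)}{(r-\gs)^2}\le\frac1{2V(\alpha^0)}.
\]
As $r\downarrow\gs$, the middle term tends to the right-hand side, which is finite if and only if $h\ne0$.
\end{theorem}

As in \cite{CGKLM}, we begin by computing the fractional moments of the partition function; this is done in Section~\ref{s.fractional}. We add a weak Gaussian field with $k$ levels, and integrate level $l$ with an exponent $\zeta_l$. Let $E_l$ be the suitably normalized relative entropy of this level, and let $R_l$ be the overlap of two replicas that share the levels up to $l$. Lemma~\ref{l.entropy} says that, up to small errors and conditionally on the levels before $l$,
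\[
\text{root mean square of }R_{l-1}\ \le\ E_l\ \le\ \text{mean of }R_l.
\]
Since $E_l$ is conjugate to $\zeta_l$, it concentrates around some number $p_l$ for almost every choice of the exponents. The variance of $R_l$ is then at most $p_{l+1}^2-p_l^2$, and these bounds add up to at most $1$. The overlap is therefore concentrated at most levels, which is all that the cavity method requires. In \cite{CGKLM}, this step relies on the Ghirlanda--Guerra identities, ultrametricity \cite{PanUltra} and synchronization \cite{PanMulti}. The same lemma replaces Talagrand's positivity principle in the upper bound.

In Section~\ref{s.uninverted}, we express the Laplace transform of $L_N$ as a supremum over $\cA$. The functional to be maximized is a ferromagnetic quadratic function of $\alpha_1$. Comparing two terminal values with their maximum and minimum shows that any two near-maximizers are close (Lemma~\ref{l.stability}). This one estimate gives the existence, the uniqueness and the continuity of the optimal martingale, on the given probability space. We need no zero-temperature Parisi measure, none of the associated regularity theory \cite{AC17,CHL}, and no minimax theorem. Theorems~\ref{t.gs} and~\ref{t.ldp} follow in Section~\ref{s.ldp}. Section~\ref{s.quadratic} serves only for Theorem~\ref{t.quadratic}. We do not revisit the complements in \cite{CGKLM} that these theorems do not require, such as random external fields or the description of the optimizer by a diffusion.

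Besides Gaussian integration by parts and It\^o calculus, we use three classical inequalities; see \cite[Chapters~4 and~5]{BLM}. Let $z$ be a standard Gaussian vector, and let $\rho=\rho(z)$ be smooth and positive with $\E[\rho]=1$. The Gibbs variational inequality and Gross's logarithmic Sobolev inequality state that, whenever $\rho g$ is integrable,
\begin{equation}\label{e.classical}
\E[\rho g]-\log\E[e^g]\ \le\ \E[\rho\log\rho]\ \le\ \tfrac12\E\big[\rho\,|\nabla\log\rho|^2\big].
\end{equation}
The concentration inequality for the maximum of a Gaussian vector gives, for $s>0$,
\begin{equation}\label{e.concentration}
\E[L_N]\le\frac1{sN}\log\E\big[e^{sNL_N}\big]\le\E[L_N]+\frac{s\xi(1)}2.
\end{equation}

Let us turn to earlier work. The fractional moments were computed by Talagrand \cite{Tal} for even $\xi$, by Contucci and Mingione \cite{CoMi} within a multiscale version of the SK model, and in \cite{CGKLM} in general. Our upper bound is Guerra's interpolation \cite{Guerra}, and our lower bound is a form of the Aizenman--Sims--Starr scheme \cite{ASS}. Hierarchical external fields are central to the Hamilton--Jacobi approach \cite{MouNonconvex}, and cavity computations at points of differentiability of the enriched free energy were carried out in \cite{ChenMourrat}.

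Several recent works also do without ultrametricity. The closest is that of Aronow and Lopatto \cite{AL}. For the SK model with $h=0$, they obtain the fractional moments and the Laplace transform of $L_N$ with rates of convergence, which our method does not give. They combine a Brascamp--Lieb inequality, gauge symmetry, and the optimality conditions of an $N$-dimensional Parisi problem. The Hessian bound in \eqref{e.hessian}, the comparison of nearby levels, and the passage to zero temperature by a uniform bound all have counterparts in their paper. Boursier and Mourrat \cite{BM} adapt their method to the mean free energy of multi-species models with external fields, by restricting to slices of fixed magnetization; see also \cite{EK,Interp}. For diluted models, \cite{OpenAI} runs the cavity method with a finite auxiliary hierarchy, and obtains concentration on average over the depth by delaying each branching by one level. Our lower bound has the same outline. What we add is the entropy comparison, which requires neither symmetry nor optimality.

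The idea that a weak Gaussian field removes the large eigenvalues of a covariance matrix comes from stochastic localization \cite{Eldan}. The control representation and the It\^o identities in Lemma~\ref{l.control} are due to Auffinger and Chen \cite{AC15,AC17}, and the martingale form of the representation to Mourrat \cite{MouUninvert}. The rearrangement in Lemma~\ref{l.stability} is the usual one for supermodular functions \cite{Topkis}. The link between uniqueness and differentiability in the external field is familiar for Ising ferromagnets \cite{LML}.

\section{Fractional moments of the partition function}\label{s.fractional}

For $s\ge0$, let $\cM_s$ be the set of \emph{bounded}, nondecreasing, right-continuous functions $\gamma:[0,1)\to[s,\infty)$. Given $\beta>0$ and a step function $\gamma\in\cM_0$, we define $\Phi=\Phi_{\gamma,\beta}$ on $[0,1]\times\R$ by $\Phi(1,x):=\beta^{-1}\log(2\cosh\beta x)$ and, whenever $\gamma$ equals a constant $\zeta$ on $[t,t')$,
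\begin{equation}\label{e.colehopf}
\Phi(t,x):=\frac1\zeta\log\E\exp\Big(\zeta\,\Phi\big(t',x+\sqrt{\xi'(t')-\xi'(t)}\,z\big)\Big).
\end{equation}
Here $z$ is a standard Gaussian variable, and the right-hand side is a plain expectation if $\zeta=0$. We set
\[
\cP_\beta(\gamma):=\Phi_{\gamma,\beta}(0,h)-\frac12\int_0^1t\xi''(t)\gamma(t)\,\d t,
\qquad Z_N:=\sum_{\sigma\in\Sigma_N}e^{\beta H_N(\sigma)}.
\]

\begin{theorem}[Fractional moments]\label{t.fractional}
Let $0<s<\beta$, and let $\cS_s^\beta$ be the set of step functions in $\cM_s$ that are bounded by $\beta$. Then
\[
\lim_{N\to\infty}\frac1{sN}\log\E\big[Z_N^{s/\beta}\big]=\inf_{\gamma\in\cS_s^\beta}\cP_\beta(\gamma).
\]
\end{theorem}

The parameters $s$ and $\beta$ stay fixed until the end of this section.

\subsection{Hierarchical free energies}

Let $k\ge1$, and consider exponents and their gaps
\[
s=\zeta_0\le\zeta_1\le\dots\le\zeta_{k+1}=\beta,\qquad w_l:=\zeta_{l+1}-\zeta_l\quad(0\le l\le k).
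\]
A \emph{system} is a family $G=(G_0,\dots,G_k)$ of independent Gaussian vectors in $\R^{\Sigma_N}$, with $G_1,\dots,G_k$ centered. We write $K_l(\sigma,\sigma')$ for the covariance of $G_l$. The \emph{free energy} of $G$ is $F(G):=\phi_{-1}(0)$, where, for $y\in\R^{\Sigma_N}$ and $0\le l\le k$,
\begin{equation}\label{e.recursion}
\phi_k(y):=\frac1\beta\log\sum_\sigma e^{\beta y(\sigma)},\qquad
e^{\zeta_l\phi_{l-1}(y)}:=\E\big[e^{\zeta_l\phi_l(y+G_l)}\big].
\end{equation}
All derivatives of positive order of these functions are bounded, which justifies the differentiations and integrations by parts below. If independent systems are placed on disjoint sets of spins, then their free energies add up.

Let $\cG_l$ be the $\sigma$-algebra generated by $G_0,\dots,G_l$. Set $y_l:=G_0+\dots+G_l$ and $A_l:=\phi_l(y_l)$, so that $A_{-1}=F(G)$. We define the probability measure
\[
\d\Q:=\prod_{l=0}^ke^{\zeta_l(A_l-A_{l-1})}\,\d\P.
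\]
By \eqref{e.recursion}, the $l$-th factor is the conditional density of $G_l$ under $\Q$ given $\cG_{l-1}$, relative to its law under $\P$. Let $\pi_k\in\R^{\Sigma_N}$ be the probability vector proportional to $e^{\beta y_k}$, and let $\pi_l:=\EQ[\pi_k\mid\cG_l]$. For a function $g$ of two configurations, we write
\[
\langle g\rangle_l:=\sum_{\sigma,\sigma'}\pi_l(\sigma)\pi_l(\sigma')g(\sigma,\sigma'),\qquad \nu_l(g):=\EQ\langle g\rangle_l.
\]

For $0\le l\le k$, we have $\nabla\phi_l(y_l)=\pi_l$ and, in the order of symmetric matrices,
\begin{equation}\label{e.hessian}
T_l:=\nabla^2\phi_l(y_l)+\zeta_l\pi_l\pi_l^\T
=\beta\diag(\pi_l)-\sum_{j=l}^kw_j\,\EQ\big[\pi_j\pi_j^\T\mid\cG_l\big]\succeq\zeta_l\diag(\pi_l).
\end{equation}
Indeed, both identities are immediate for $l=k$. Differentiating \eqref{e.recursion} once and twice gives
\[
\nabla\phi_{l-1}(y_{l-1})=\EQ[\nabla\phi_l(y_l)\mid\cG_{l-1}],\qquad
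T_{l-1}=\EQ[T_l\mid\cG_{l-1}]-w_{l-1}\pi_{l-1}\pi_{l-1}^\T,
\]
so they follow by backward induction. The inequality holds because $\pi\pi^\T\preceq\diag(\pi)$ for every probability vector $\pi$.

\begin{lemma}[Interpolation]\label{l.interpolation}
Let $G^0$ and $G^1$ be systems with the same mean. For $u\in[0,1]$, let $G^u$ be the system with this mean and with covariances $K_l^u:=(1-u)K_l^0+uK_l^1$, and let $\nu_l^u$ be its averages. Set $D_l:=\sum_{j\le l}(K_j^1-K_j^0)$, and suppose that $D_k(\sigma,\sigma)=d$ for every $\sigma$. Then
\[
F(G^1)-F(G^0)=\frac{\beta d}2-\frac12\sum_{l=0}^kw_l\int_0^1\nu_l^u(D_l)\,\d u.
\]
\end{lemma}

\begin{proof}
Differentiating \eqref{e.recursion} in $u\in(0,1)$ and integrating by parts, we get
\[
(\partial_u\phi_{l-1})(y_{l-1})=\EQ\Big[(\partial_u\phi_l)(y_l)+\tfrac12\tr\big((K_l^1-K_l^0)T_l\big)\Bigm|\cG_{l-1}\Big].
\]
Since $\partial_u\phi_k=0$, it follows that $\partial_uF(G^u)=\frac12\sum_l\tr\big((K_l^1-K_l^0)\EQ[T_l]\big)$. We insert the identity in \eqref{e.hessian} and exchange the sums over $l$ and $j$.
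\end{proof}

Let $\delta>0$. To \emph{perturb} a system is to add $\sqrt\delta\,z_l\cdot\sigma$ to $G_l(\sigma)$ for each $1\le l\le k$, where the $z_l$ are new independent standard Gaussian vectors in $\R^N$. Lemma~\ref{l.interpolation} with $D_l=Nl\delta R$ shows that
\begin{equation}\label{e.perturb}
\text{perturbing a system changes its free energy by at most }N\beta k\delta.
\end{equation}

\subsection{Entropy and overlaps}

For $1\le l\le k$, the conditional relative entropy of level $l$ is the random variable
\[
S_l:=\zeta_l\,\EQ[A_l-A_{l-1}\mid\cG_{l-1}]\ge0.
\]
The next lemma is the heart of the proof.

\begin{lemma}[The entropy lies between consecutive overlaps]\label{l.entropy}
Let $N\ge2$ and $1\le l\le k$. Suppose that $|K_l-NvR|\le\xi'(1)$ on $\Sigma_N^2$ for some constant $v\ge\delta$, and set $E_l:=2S_l/(Nv\zeta_l^2)$. Then
\[
\langle R^2\rangle_{l-1}^{1/2}-\eps_N\ \le\ E_l\ \le\ \EQ\big[\langle R\rangle_l\mid\cG_{l-1}\big]+\eps_N,
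\qquad \eps_N:=\frac1N+\frac{\xi'(1)+s^{-2}\log N}{N\delta}.
\]
\end{lemma}

\begin{proof}
Write $G_l(\sigma)=z\cdot b(\sigma)$, where $z$ is a standard Gaussian vector and $b(\sigma)\cdot b(\sigma')=K_l(\sigma,\sigma')$. We freeze $G_0,\dots,G_{l-1}$, let $\E_z$ integrate $z$ only, and set $\rho(z):=e^{\zeta_l(A_l-A_{l-1})}$. Then $\E_z[\rho]=1$ and $S_l=\E_z[\rho\log\rho]$.

We have $\nabla\log\rho=\zeta_l\sum_\sigma\pi_l(\sigma)b(\sigma)$, whose squared norm is $\zeta_l^2\langle K_l\rangle_l$. The second inequality in \eqref{e.classical} thus reads $2S_l\le\zeta_l^2\,\EQ[\langle K_l\rangle_l\mid\cG_{l-1}]$. This gives the upper bound.

For the lower bound, let $M:=\sum_\sigma\pi_{l-1}(\sigma)b(\sigma)b(\sigma)^\T$. Its Hilbert--Schmidt norm satisfies
\begin{equation}\label{e.HS}
|M|=\big\langle K_l(\sigma,\sigma')^2\big\rangle_{l-1}^{1/2}\ge Nv\langle R^2\rangle_{l-1}^{1/2}-\xi'(1).
\end{equation}
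Since $S_l\ge0$, we may assume that $M\ne0$. Two integrations by parts, the inequality in \eqref{e.hessian}, and $\E_z[\rho\pi_l]=\pi_{l-1}$ yield
\[
\E_z\big[\rho\,(zz^\T-\mathrm{Id})\big]=\E_z[\nabla^2\rho]
=\zeta_l\,\E_z\Big[\rho\sum_{\sigma,\sigma'}T_l(\sigma,\sigma')b(\sigma)b(\sigma')^\T\Big]\succeq\zeta_l^2M.
\]
Set $B:=(1-\frac1N)M/|M|$ and $g:=\frac12(z\cdot Bz-\tr B)$. As $B\succeq0$, the last display gives $\E_z[\rho g]\ge\frac12(1-\frac1N)\zeta_l^2|M|$. Diagonalizing $B$, we also find
\[
\log\E_z[e^g]=\frac12\sum_{n\ge2}\frac{\tr(B^n)}n\le\frac12\sum_{n\ge2}\frac{|B|^n}n\le\frac12\log N.
\]
By the first inequality in \eqref{e.classical}, we conclude that $2S_l\ge(1-\frac1N)\zeta_l^2|M|-\log N$. Together with \eqref{e.HS}, this is the lower bound.
\end{proof}

The fluctuations of the entropy are controlled by the dependence of the free energy on the exponents.

\begin{lemma}[Changing one exponent]\label{l.exponent}
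Let $F$ be the free energy of a system, let $1\le l\le k$, and let $F'$ be its free energy when $\zeta_l$ is replaced by $\zeta_l'\in[\zeta_{l-1},\zeta_{l+1}]$. With $\Q$ and $S_l$ defined by the original exponents,
\[
\EQ\exp\Big(s\Big(\frac1{\zeta_l}-\frac1{\zeta_l'}\Big)S_l\Big)\le e^{s(F'-F)}.
\]
\end{lemma}

\begin{proof}
We mark the new quantities with a prime, and note that $A_l'=A_l$. The first inequality in \eqref{e.classical}, with $\rho$ as above and $g=\zeta_l'A_l$, gives
\[
A'_{l-1}\ge\EQ[A_l\mid\cG_{l-1}]-\frac{S_l}{\zeta_l'}=A_{l-1}+\Big(\frac1{\zeta_l}-\frac1{\zeta_l'}\Big)S_l.
\]
For $0\le j<l$, the recursion \eqref{e.recursion} and Jensen's inequality with $s\le\zeta_j$ give
\[
e^{s(A'_{j-1}-A_{j-1})}=\EQ\big[e^{\zeta_j(A_j'-A_j)}\mid\cG_{j-1}\big]^{s/\zeta_j}\ge\EQ\big[e^{s(A_j'-A_j)}\mid\cG_{j-1}\big].
\]
The lemma follows by chaining these inequalities.
\end{proof}

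\subsection{Upper bound on the free energy}

Both bounds compare the following two systems. The first is the perturbation $G^{(N)}$ of $(H_N,0,\dots,0)$. By \eqref{e.perturb}, its free energy $F_N$ satisfies
\begin{equation}\label{e.FN}
\Big|\frac{F_N}N-\frac1{sN}\log\E\big[Z_N^{s/\beta}\big]\Big|\le\beta k\delta.
\end{equation}
The second depends on a sequence $q$ with $0=q_0\le q_1\le\dots\le q_k=1$. We set
\begin{equation}\label{e.gamma}
\gamma:=\sum_{l=1}^k\zeta_l\1_{[q_{l-1},q_l)}\in\cS_s^\beta,\qquad v_l:=\xi'(q_l)-\xi'(q_{l-1}).
\end{equation}
The \emph{one-spin system} is the perturbation of the system on $\Sigma_1$ with $G_0(\sigma)=h\sigma$ and $K_l=v_l\sigma\sigma'$ for $l\ge1$. By \eqref{e.colehopf} and \eqref{e.perturb}, its free energy is within $\beta k\delta$ of $\Phi_{\gamma,\beta}(0,h)$. Finally, with $\theta(r):=r\xi'(r)-\xi(r)$, a summation by parts gives
\begin{equation}\label{e.theta}
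\int_0^1t\xi''(t)\gamma(t)\,\d t=\beta\theta(1)-\sum_{l=0}^kw_l\theta(q_l).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t.fractional}]
Fix $\gamma\in\cS_s^\beta$ and $\eta>0$. Since the $q_l$ may repeat, we can write $\gamma$ in the form \eqref{e.gamma} with $w_l\le\eta$ for every $l$. We apply Lemma~\ref{l.interpolation} with $G^0$ made of $N$ independent copies of the one-spin system, and $G^1=G^{(N)}$. Then $d=-N\theta(1)$ and
\[
N^{-1}D_l=\xi(R)-\xi'(q_l)R\ge-\theta(q_l)-\xi(1)(|R|-R).
\]
For $R\ge0$, this inequality is the convexity of $\xi$ on $[0,1]$. For $R<0$, it follows from $|\xi(R)|\le\xi(1)|R|$ and $\theta(q_l)\ge0$.

For $l\ge1$ we have $K_l^u=N(\delta+(1-u)v_l)R$, so Lemma~\ref{l.entropy} gives $\nu_{l-1}^u(|R|)\le\nu_l^u(R)+2\eps_N$. By telescoping,
\[
\sum_{l=0}^k\nu_l^u(|R|-R)\le2+2k\eps_N.
\]
Using \eqref{e.theta}, we arrive at $F_N/N\le\cP_\beta(\gamma)+\beta k\delta+\eta\,\xi(1)(1+k\eps_N)$. We recall \eqref{e.FN} and let $N\to\infty$, then $\delta\to0$, and then $\eta\to0$.
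\end{proof}

\subsection{Lower bound on the free energy}

We fix $k$ and $\delta$, and now let the exponents vary. Cut $(s,\beta)$ into $k$ consecutive open intervals of equal length, and let $\zeta=(\zeta_1,\dots,\zeta_k)$ range over their product $\cZ$. Then $w_l\le2\beta/k$ for every $l$. Below, $C$ denotes constants that depend only on $\xi$ and $\beta$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{t.fractional}]
\emph{Step 1.} We add one spin. Let $q$ be any sequence as above. We apply Lemma~\ref{l.interpolation} with $G^1=G^{(N)}$, and with $G^0$ made of $G^{(N-1)}$ on the first $N-1$ spins and of an independent one-spin system on the last. For $l\ge1$ we have $K_l^u=N\delta R+(1-u)v_l\sigma_N\sigma_N'$, so Lemma~\ref{l.entropy} applies to $G^u$ with $v=\delta$. Moreover $d=-\theta(1)$, and by Taylor's formula,
\begin{align*}
D_l&=N\xi(R)-(N-1)\,\xi\Big(R+\frac{R-\sigma_N\sigma_N'}{N-1}\Big)-\xi'(q_l)\sigma_N\sigma_N'\\
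&=-\theta(R)+\big(\xi'(R)-\xi'(q_l)\big)\sigma_N\sigma_N'+O(1/N).
\end{align*}
Hence $|D_l+\theta(q_l)|\le C(|R-q_l|+1/N)$. With $\gamma$ as in \eqref{e.gamma}, the identity \eqref{e.theta} gives
\begin{equation}\label{e.cavity}
\big|F_N-F_{N-1}-\cP_\beta(\gamma)\big|\le\beta k\delta+\frac CN+\frac Ck\int_0^1\sum_{l=0}^k\nu_l^u(|R-q_l|)\,\d u.
\end{equation}
In particular, $F_N-F_{N-1}$ is bounded uniformly in $N$ and $\zeta$. Since the $D_l$ are bounded, Lemma~\ref{l.interpolation} applied between $G^u$ and $G^1$ also gives
\begin{equation}\label{e.close}
|F(G^u)-F_N|\le C\qquad\text{for all }q,\ u\text{ and }\zeta\in\cZ.
\end{equation}

\medskip\noindent\emph{Step 2.} We choose a subsequence. Let $\bar F_N$ be the average of $F_N$ over $\zeta\in\cZ$. By Ces\`aro's lemma, there is a subsequence along which $\bar F_N-\bar F_{N-1}$ converges to a number
\begin{equation}\label{e.cesaro}
\ell\le\liminf_{N\to\infty}\bar F_N/N,
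\end{equation}
the lower limit being over all $N$. In the notation of Lemma~\ref{l.exponent}, Jensen's inequality gives $F_N'-F_N\ge(1/\zeta_l-1/\zeta_l')\EQ[S_l]$, and $0\le S_l\le N\delta\beta^2(1+\eps_N)$ by Lemma~\ref{l.entropy}. Since the roles of $\zeta_l$ and $\zeta_l'$ can be exchanged, the functions $F_N/N$ are uniformly Lipschitz on $\cZ$. They are also uniformly bounded. After a further extraction, they converge on $\cZ$ to a Lipschitz function $f$. From now on, $N$ tends to infinity along this subsequence.

\medskip\noindent\emph{Step 3.} We show that the entropies concentrate. Fix a point $\zeta\in\cZ$ at which all partial derivatives of $f$ exist, as is the case almost everywhere, and set
\[
p_l:=\frac2\delta\,\partial_{\zeta_l}f(\zeta)\qquad(1\le l\le k).
\]
Fix any $q$ and $u$, and consider the system $G^u$. Let $\zeta'\in\cZ$ be obtained by adding $t$ to $\zeta_l$. Then $(1/\zeta_l-1/\zeta_l')S_l=N\tau E_l$ with $\tau:=\delta t\zeta_l/(2(\zeta_l+t))$. By Lemma~\ref{l.exponent} and \eqref{e.close},
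\[
\limsup_N\frac1{sN}\log\EQ\big[e^{sN\tau(E_l-p_l)}\big]\le f(\zeta')-f(\zeta)-\tau p_l=o(|\tau|)\qquad(t\to0).
\]
Markov's inequality, with small $t$ of either sign, shows that $\Q[|E_l-p_l|>\eps]\to0$ for every $\eps>0$. As $0\le E_l\le1+\eps_N$, we have $p_l\in[0,1]$, and the first two moments of $E_l$ converge to $p_l$ and $p_l^2$. Lemma~\ref{l.entropy} now yields
\begin{equation}\label{e.moments}
\limsup_N\nu_{l-1}^u(R^2)\le p_l^2,\qquad\liminf_N\nu_l^u(R)\ge p_l\qquad(1\le l\le k).
\end{equation}
Since $\nu_l^u(R)^2\le\nu_l^u(R^2)$, this implies that $p_1\le\dots\le p_k$.

\medskip\noindent\emph{Step 4.} We conclude. The numbers $p_l$ do not depend on $q$, so we may choose $q_l:=p_l$ for $1\le l<k$, keeping $q_0=0$ and $q_k=1$. Expanding the square and using \eqref{e.moments}, we get, for every $u$,
\[
\limsup_N\nu_l^u\big((R-q_l)^2\big)\le q_{l+1}^2-q_l^2\qquad(0\le l<k).
\]
The right-hand sides add up to $1$. By the Cauchy--Schwarz inequality and the trivial bound for $l=k$,
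\[
\limsup_N\sum_{l=0}^k\nu_l^u(|R-q_l|)\le\sqrt k+2.
\]
We insert this into \eqref{e.cavity} and use Fatou's lemma in $u$. This gives, for almost every $\zeta\in\cZ$,
\[
\liminf_N\,(F_N-F_{N-1})\ge\inf_{\cS_s^\beta}\cP_\beta-\beta k\delta-\frac C{\sqrt k}.
\]
By Fatou's lemma in $\zeta$, the same lower bound holds for $\ell$. In view of \eqref{e.cesaro} and \eqref{e.FN}, it remains to let $\delta\to0$ and then $k\to\infty$.
\end{proof}

\section{Un-inverted formula for the Laplace transform}\label{s.uninverted}

We identify $\alpha\in\mart$ with its terminal value, which can be any $\cF_1$-measurable variable with values in $[-1,1]$. The distance $\|\alpha-\alpha'\|:=\EE|\alpha_1-\alpha_1'|$ then makes $\mart$ complete. This section is devoted to the following result.

\begin{theorem}[Laplace transform]\label{t.laplace}
For $s\ge0$, let $\lambda(s):=\sup_{\alpha\in\cA}\{U(\alpha)+\frac s2V(\alpha)\}$. For every $s>0$,
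\begin{equation}\label{e.laplace}
\lim_{N\to\infty}\frac1{sN}\log\E\big[e^{sNL_N}\big]=\lambda(s).
\end{equation}
For every $s\ge0$, the supremum is attained at some $\alpha^s\in\cA$, and every $\alpha\in\cA$ satisfies
\begin{equation}\label{e.gap}
\|\alpha-\alpha^s\|^2\le C_\xi\big(1+\lambda(s)\big)\Big(\lambda(s)-U(\alpha)-\frac s2V(\alpha)\Big),
\end{equation}
where $C_\xi$ depends only on $\xi$. In particular, the maximizer is unique.
\end{theorem}

For $\gamma\in\cM_0$, $x\in\R$ and $\alpha\in\mart$, define
\begin{align*}
J_\gamma(x,\alpha)&:=\EE[\alpha_1(x+X_1)]+\frac12\int_0^1\xi''(t)\gamma(t)\EE[\alpha_t^2]\,\d t,
&\Psi_\gamma(x)&:=\sup_{\alpha\in\mart}J_\gamma(x,\alpha),\\
\Gamma(\gamma,\alpha)&:=J_\gamma(h,\alpha)-\frac12\int_0^1t\xi''(t)\gamma(t)\,\d t,
&\cP(\gamma)&:=\sup_{\alpha\in\mart}\Gamma(\gamma,\alpha).
\end{align*}
These four quantities are Lipschitz in $\gamma$ for the $L^1$ norm, uniformly in the other variables. The functionals $U$, $V_t$ and $\Gamma(\gamma,\cdot)$ are continuous on $\mart$. By Fubini's theorem,
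\begin{equation}\label{e.fubini}
\Gamma(\gamma,\alpha)=U(\alpha)+\frac{\gamma(0)}2V(\alpha)+\frac12\int_{(0,1)}V_t(\alpha)\,\d\gamma(t).
\end{equation}

\begin{lemma}[Martingale representation and curvature]\label{l.control}
For every step function $\gamma\in\cM_0$, $\beta>0$ and $x\in\R$,
\begin{equation}\label{e.Phi.Psi}
0\le\Phi_{\gamma,\beta}(0,x)-\Psi_\gamma(x)\le\frac{\log2}\beta.
\end{equation}
For every $\gamma\in\cM_0$ and $x,y\in\R$, with $c_\gamma:=\gamma(1/2)+\xi'(1/2)^{-1/2}$,
\begin{equation}\label{e.curvature}
\Psi_\gamma(x+y)+\Psi_\gamma(x-y)\le2\Psi_\gamma(x)+c_\gamma y^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ be a step function. By \eqref{e.colehopf}, the function $\Phi=\Phi_{\gamma,\beta}$ satisfies $|\partial_x\Phi|\le1$ and has bounded higher derivatives in $x$. Between the jumps of $\gamma$, it solves
\begin{equation}\label{e.pde}
\partial_t\Phi+\tfrac12\xi''\big(\partial_x^2\Phi+\gamma(\partial_x\Phi)^2\big)=0.
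\end{equation}
Let $a$ be a progressively measurable process with values in $[-1,1]$, and set $Y_t:=x+X_t+\int_0^t\xi''(u)\gamma(u)a_u\,\d u$. Let $\alpha\in\mart$.\footnote{Inside time integrals, we replace $\alpha$ by its process of left limits along dyadic times. This process is predictable, and it equals $\alpha_t$ almost surely at every continuity point $t>0$ of the monotone function $t\mapsto\EE[\alpha_t^2]$.} It\^o's formula and the martingale property give, respectively,
\begin{align*}
\EE\Big[\Phi(1,Y_1)-\frac12\int_0^1\xi''\gamma\,a_t^2\,\d t\Big]&=\Phi(0,x)-\frac12\EE\int_0^1\xi''\gamma\,\big(a_t-\partial_x\Phi(t,Y_t)\big)^2\,\d t,\\
\EE\Big[\alpha_1Y_1-\frac12\int_0^1\xi''\gamma\,a_t^2\,\d t\Big]&=J_\gamma(x,\alpha)-\frac12\EE\int_0^1\xi''\gamma\,(a_t-\alpha_t)^2\,\d t.
\end{align*}
We have $\alpha_1Y_1\le|Y_1|\le\Phi(1,Y_1)\le|Y_1|+\beta^{-1}\log2$. Choosing $a=\alpha$ therefore gives $J_\gamma(x,\alpha)\le\Phi(0,x)$. Next, we choose
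\begin{equation}\label{e.feedback}
a_t=\partial_x\Phi(t,Y_t),\qquad\alpha_1=\sign(Y_1),
\end{equation}
so that $Y$ is the strong solution of an equation with Lipschitz drift. For this choice we get $J_\gamma(x,\alpha)\ge\Phi(0,x)-\beta^{-1}\log2$, and \eqref{e.Phi.Psi} is proved.

We keep the choice \eqref{e.feedback} and set $\chi_t:=\partial_x^2\Phi(t,Y_t)$. Differentiating \eqref{e.pde} once and twice in $x$ and applying It\^o's formula, we find
\[
\d a_t=\sqrt{\xi''(t)}\,\chi_t\,\d W_t,\qquad\EE[\chi_t]=\chi_0-\int_0^t\xi''(u)\gamma(u)\EE[\chi_u^2]\,\d u.
\]
As $|a|\le1$, the first identity gives $\int_0^1\xi''(t)\EE[\chi_t^2]\,\d t\le1$. The second then gives $\EE[\chi_t]\ge\chi_0-\gamma(1/2)$ for $t\le1/2$. Inserting this into the previous bound, we obtain $\xi'(1/2)(\chi_0-\gamma(1/2))_+^2\le1$, that is, $\partial_x^2\Phi(0,x)\le c_\gamma$. Letting $\beta\to\infty$ proves \eqref{e.curvature} for step functions. The general case follows by approximating $\gamma$ from below.
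\end{proof}

\begin{lemma}[Near-maximizers are close]\label{l.stability}
Let $\gamma\in\cM_0$ and $\eps\ge0$. If $\alpha,\alpha'\in\mart$ are such that $\Gamma(\gamma,\alpha)$ and $\Gamma(\gamma,\alpha')$ are both at least $\cP(\gamma)-\eps$, then
\[
\|\alpha-\alpha'\|^2\le8c_\gamma\,\eps\le C_\xi\big(1+\cP(\gamma)\big)\eps.
\]
In particular, $\Gamma(\gamma,\cdot)$ has a unique maximizer, and every maximizing sequence converges to it.
\end{lemma}

\begin{proof}
Let $\alpha^+$ and $\alpha^-$ be the martingales with terminal values $\max(\alpha_1,\alpha_1')$ and $\min(\alpha_1,\alpha_1')$. Then $\alpha_t^++\alpha_t^-=\alpha_t+\alpha_t'$ and $\alpha_t^+-\alpha_t^-\ge|\alpha_t-\alpha_t'|$, so that
\[
(\alpha_t^+)^2+(\alpha_t^-)^2\ge\alpha_t^2+(\alpha_t')^2.
\]
Together with \eqref{e.curvature}, this gives, for every $y$,
\begin{align*}
2\Psi_\gamma(h)+c_\gamma y^2&\ge J_\gamma(h+y,\alpha^+)+J_\gamma(h-y,\alpha^-)\\
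&\ge J_\gamma(h,\alpha)+J_\gamma(h,\alpha')+y\|\alpha-\alpha'\|
\ \ge\ 2\Psi_\gamma(h)-2\eps+y\|\alpha-\alpha'\|.
\end{align*}
The choice $y=\|\alpha-\alpha'\|/(2c_\gamma)$ proves the first inequality. For the second, the constant martingales $\pm1$ show that $\cP(\gamma)\ge\frac12\gamma(1/2)\int_{1/2}^1\xi''(t)(1-t)\,\d t$. The last assertion holds because maximizing sequences are Cauchy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.laplace}]
Fix $s\ge0$ and let $\mu:=\inf_{\cM_s}\cP$.

\medskip\noindent\emph{Step 1.} We show that the limit in \eqref{e.laplace} equals $\mu$ when $s>0$. We have
\[
L_N\le\frac1{\beta N}\log Z_N\le L_N+\frac{\log2}\beta.
\]
By Theorem~\ref{t.fractional} and \eqref{e.Phi.Psi}, every limit point of the sequence in \eqref{e.laplace} is thus within $\beta^{-1}\log2$ of $\inf_{\cS_s^\beta}\cP$. This infimum tends to $\mu$ as $\beta\to\infty$, since step functions are dense in $\cM_s$ for the $L^1$ norm.

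\medskip\noindent\emph{Step 2.} We solve a truncated problem. For an integer $n>s$, the set of $\gamma\in\cM_s$ with $\gamma\le n$ is convex, and it is compact in $L^1$ by Helly's theorem. Let $\gamma_n$ minimize $\cP$ on this set, and let $\alpha^{(n)}$ maximize $\Gamma(\gamma_n,\cdot)$. Then $\cP(\gamma_n)\to\mu$. We claim that
\begin{equation}\label{e.saddle}
\Gamma(\gamma,\alpha^{(n)})\ge\mu\qquad\text{for every }\gamma\in\cM_s\text{ with }\gamma\le n.
\end{equation}
For $u\in(0,1)$, let $\hat\alpha^u$ maximize $\Gamma((1-u)\gamma_n+u\gamma,\cdot)$. Since $\Gamma$ is affine in its first argument,
\[
\cP(\gamma_n)\le\cP\big((1-u)\gamma_n+u\gamma\big)=(1-u)\Gamma(\gamma_n,\hat\alpha^u)+u\,\Gamma(\gamma,\hat\alpha^u).
\]
As $\Gamma(\gamma_n,\hat\alpha^u)\le\cP(\gamma_n)$, this implies that $\Gamma(\gamma,\hat\alpha^u)\ge\cP(\gamma_n)\ge\mu$, and also that $\Gamma(\gamma_n,\hat\alpha^u)\to\cP(\gamma_n)$ as $u\to0$. By Lemma~\ref{l.stability}, we have $\hat\alpha^u\to\alpha^{(n)}$, and \eqref{e.saddle} follows.

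\medskip\noindent\emph{Step 3.} We remove the truncation. For $m\ge n$, the bound \eqref{e.saddle} gives $\Gamma(\gamma_n,\alpha^{(m)})\ge\mu$. Lemma~\ref{l.stability} at $\gamma_n$, with $\eps=\cP(\gamma_n)-\mu$, then shows that $(\alpha^{(n)})$ is a Cauchy sequence. Its limit $\alpha^s$ satisfies $\Gamma(\gamma,\alpha^s)\ge\mu$ for every $\gamma\in\cM_s$. For $\gamma=s+c\1_{[t,1)}$ with $c\ge0$, this reads
\[
U(\alpha^s)+\frac s2V(\alpha^s)+\frac c2V_t(\alpha^s)\ge\mu.
\]
Letting $c\to\infty$ shows that $\alpha^s\in\cA$, and $c=0$ shows that $U(\alpha^s)+\frac s2V(\alpha^s)\ge\mu$.

Conversely, by \eqref{e.fubini}, every $\alpha\in\cA$ satisfies
\[
U(\alpha)+\frac s2V(\alpha)\le\Gamma(\gamma_n,\alpha)\le\cP(\gamma_n).
\]
Hence $\lambda(s)=\mu$, and $\alpha^s$ is a maximizer. To obtain \eqref{e.gap}, we apply Lemma~\ref{l.stability} to $\alpha$ and $\alpha^{(n)}$ with $\eps=\cP(\gamma_n)-U(\alpha)-\frac s2V(\alpha)$, and let $n\to\infty$.
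\end{proof}

\section{Derivation of the large-deviation principle}\label{s.ldp}

Since $0\le V\le\xi(1)$ on $\cA$, the function $\lambda$ is nondecreasing and Lipschitz. The constant martingales $\pm1$ give $\lambda(s)\ge s\xi(1)/2$.

\begin{proof}[Proof of Theorem~\ref{t.gs}]
We let $N\to\infty$ and then $s\to0$ in \eqref{e.concentration}. By \eqref{e.laplace}, this gives $\E[L_N]\to\lambda(0)$. The rest is the case $s=0$ of Theorem~\ref{t.laplace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.ldp}]
For $s\ge0$ and $r\in\R$, set
\[
\Lambda(s):=s\lambda(s)=\lim_{N\to\infty}\frac1N\log\E\big[e^{sNL_N}\big],\qquad I(r):=\sup_{s\ge0}\{sr-\Lambda(s)\}.
\]
The function $\Lambda$ is convex and grows quadratically. Thus $I$ is finite and convex, hence continuous. Since $\lambda\ge\gs$, we have $I(\gs)=0$.

\medskip\noindent\emph{Step 1.} We show that $\Lambda$ is continuously differentiable. For $s,s'\ge0$, the optimality of $\alpha^s$ and of $\alpha^{s'}$ gives
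\[
\frac{s'-s}2V(\alpha^s)\le\lambda(s')-\lambda(s)\le\frac{s'-s}2V(\alpha^{s'}).
\]
As $s'\to s$, we have $U(\alpha^{s'})+\frac s2V(\alpha^{s'})\to\lambda(s)$, so $\alpha^{s'}\to\alpha^s$ by \eqref{e.gap}. Therefore $\lambda'(s)=V(\alpha^s)/2$, and
\[
\Lambda'(s)=U(\alpha^s)+sV(\alpha^s)
\]
is continuous. Moreover, $\Lambda'(0)=\gs$ and $\Lambda'(s)\ge\lambda(s)\to\infty$ as $s\to\infty$.

\medskip\noindent\emph{Step 2.} We identify $I$. Let $r>\gs$. By Step~1, there is $s>0$ with $\Lambda'(s)=r$, and $I(r)=sr-\Lambda(s)$ by convexity. Every $\alpha\in\cA$ satisfies
\[
I(r)\le s\big(r-U(\alpha)\big)-\frac{s^2}2V(\alpha)\le\frac{(r-U(\alpha))^2}{2V(\alpha)}.
\]
The first inequality is an equality if and only if $\alpha=\alpha^s$. For this martingale we have $sV(\alpha^s)=r-U(\alpha^s)>0$, so the second is an equality as well. Hence $I(r)=\Lambda^*(r)$, and $\alpha^s$ is the only minimizer in \eqref{e.rate}.

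\medskip\noindent\emph{Step 3.} We conclude with the usual G\"artner--Ellis argument. Markov's inequality gives, for every $r$,
\begin{equation}\label{e.upper}
\limsup_{N\to\infty}\frac1N\log\P[L_N\ge r]\le-I(r).
\end{equation}
Let $r>\gs$ and $s$ be as in Step~2. Under the probability measure with density proportional to $e^{sNL_N}$, the normalized logarithm of the expectation of $e^{tN(L_N-r)}$ tends to $\Lambda(s+t)-\Lambda(s)-tr=o(|t|)$. By Markov's inequality, $L_N$ tends to $r$ in probability under these measures. For $\eps>0$ and large $N$, we thus have
\[
\P[|L_N-r|<\eps]\ge\tfrac12e^{-sN(r+\eps)}\,\E\big[e^{sNL_N}\big].
\]
Since the left-hand side increases with $\eps$, it follows that, for every $\eps>0$,
\begin{equation}\label{e.lower}
\liminf_{N\to\infty}\frac1N\log\P[|L_N-r|<\eps]\ge-I(r).
\end{equation}
Now let $r\ge\gs$. We apply \eqref{e.lower} at $r+\eps$, let $\eps\to0$, and use the continuity of $I$. This gives the lower bound that matches \eqref{e.upper}.
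\end{proof}

Since $I$ is continuous, \eqref{e.upper} and \eqref{e.lower} also yield the large-deviation bounds for arbitrary Borel subsets of $[\gs,\infty)$, as stated in \cite[Theorem~5.1]{CGKLM}.

\section{Criterion for quadratic behavior}\label{s.quadratic}

As in \cite{CGKLM}, the question reduces to whether $V(\alpha^0)$ vanishes. We recall from the proof of Theorem~\ref{t.laplace} that $\gs$ is the infimum of $\cP$ over the step functions in $\cM_0$. We also note that $\Phi_{\gamma,\beta}(t,\cdot)$ is even and convex, since \eqref{e.colehopf} preserves these properties.

\begin{proof}[Proof of Theorem~\ref{t.quadratic}]
\emph{Step 1.} We prove the bounds and the convergence. The lower bound holds because $U\le\gs$ and $V\le\xi(1)$ on $\cA$. The upper bound follows by taking $\alpha=\alpha^0$ in \eqref{e.rate}. If $\alpha$ is the minimizer at $r$, then $(r-U(\alpha))^2\le2\xi(1)\Lambda^*(r)$. As $r\downarrow\gs$, we thus have $U(\alpha)\to\gs$, and $\alpha\to\alpha^0$ by \eqref{e.gap}. The convergence then follows from $\Lambda^*(r)\ge(r-\gs)^2/(2V(\alpha))$.

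\medskip\noindent\emph{Step 2.} We show that $V(\alpha^0)>0$ if $h\ne0$. Let $\gamma\in\cM_0$ be a step function, and let $Y$ be the process in \eqref{e.feedback}, started at $x>0$. Until $Y$ hits $0$, its drift is nonnegative and $Y\ge x+X$. When it hits $0$, the martingale $\partial_x\Phi(t,Y_t)$ vanishes. By optional stopping,
\[
\partial_x\Phi(0,x)\ge\EE\big[\tanh(\beta(x+X_1))\,\1_{\{\min X>-x\}}\big].
\]
Integrating in $x$ and letting $\beta\to\infty$, we get
\[
\Psi_\gamma(h)-\Psi_\gamma(0)\ge c:=\int_0^{|h|}\PP[\min X>-x]\,\d x>0.
\]
Hence $\gs\ge\gs_0+c$, where $\gs_0$ is the value of $\gs$ at zero field. Theorem~\ref{t.gs} at zero field gives $\EE[\alpha_1^0X_1]\le\gs_0$, so $h\,\EE[\alpha_0^0]\ge c$. Thus $t_0:=\EE[(\alpha_0^0)^2]$ is positive. Since $\EE[(\alpha_t^0)^2]>t$ for $t<t_0$, we obtain $V(\alpha^0)>V_{t_0}(\alpha^0)\ge0$.

\medskip\noindent\emph{Step 3.} We show that $V(\alpha^0)=0$ if $h=0$. Let $q$ be the first zero of $t\mapsto V_t(\alpha^0)$, and suppose that $q>0$. We have $\EE[(\alpha_q^0)^2]\le q$, for otherwise $q<1$ and $V_t(\alpha^0)$ would be negative just after $q$.

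Fix $t\in(0,q)$, and take step functions $\gamma_n\in\cM_0$ with $\cP(\gamma_n)\to\gs$. By \eqref{e.fubini},
\[
\cP(\gamma_n)\ge\Gamma(\gamma_n,\alpha^0)\ge\gs+\frac{\gamma_n(t)}2\min_{u\le t}V_u(\alpha^0).
\]
So $\gamma_n(t)\to0$, and we may assume that $\gamma_n=0$ on $[0,t)$. Let $\tilde\alpha^n$ be the martingale in \eqref{e.feedback} for $\gamma=\gamma_n$, $\beta=n$ and $x=0$. Then $\Gamma(\gamma_n,\tilde\alpha^n)\ge\cP(\gamma_n)-n^{-1}\log2$, so $\tilde\alpha^n\to\alpha^0$ by Lemma~\ref{l.stability}. By the Markov property and symmetry, $\tilde\alpha_t^n$ is an odd function of $Y_t=X_t$. Expanding this function in Hermite polynomials, we get, for $u\le t$,
\[
\EE[(\tilde\alpha_u^n)^2]\le\frac{\xi'(u)}{\xi'(t)}\,\EE[(\tilde\alpha_t^n)^2]\le\frac ut\,\EE[(\tilde\alpha_t^n)^2].
\]
Letting $n\to\infty$ and then $t\uparrow q$ gives $\EE[(\alpha_u^0)^2]\le u$ for every $u<q$. Hence $V(\alpha^0)\le V_q(\alpha^0)=0$, which contradicts $q>0$.
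\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{ASS}
M.~Aizenman, R.~Sims, and S.~L. Starr.
Extended variational principle for the Sherrington--Kirkpatrick spin-glass model.
\emph{Phys. Rev. B}, 68:214403, 2003.

\bibitem{AL}
P.~M. Aronow and P.~Lopatto.
Quantitative Parisi formulas and fluctuations in the Sherrington--Kirkpatrick model.
Preprint, arXiv:2609.09103, 2026.

\bibitem{AC15}
A.~Auffinger and W.-K. Chen.
The Parisi formula has a unique minimizer.
\emph{Comm. Math. Phys.}, 335(3):1429--1444, 2015.

\bibitem{AC17}
A.~Auffinger and W.-K. Chen.
Parisi formula for the ground state energy in the mixed $p$-spin model.
\emph{Ann. Probab.}, 45(6B):4617--4631, 2017.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration inequalities}.
Oxford University Press, 2013.

\bibitem{BM}
J.~Boursier and J.-C. Mourrat.
Free energy of non-convex multi-species Ising spin glasses with external fields.
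Preprint, arXiv:2610.18350, 2026.

\bibitem{CGKLM}
H.-B. Chen, A.~Guionnet, J.~Ko, B.~Lacroix-A-Chez-Toine, and J.-C. Mourrat.
One-sided large deviations for the ground-state energy of spin glasses.
Preprint, arXiv:2603.06368, 2026.

\bibitem{ChenMourrat}
H.-B. Chen and J.-C. Mourrat.
On the free energy of vector spin glasses with nonconvex interactions.
\emph{Probab. Math. Phys.}, 6(1):1--80, 2025.

\bibitem{CHL}
W.-K. Chen, M.~Handschy, and G.~Lerman.
On the energy landscape of the mixed even $p$-spin model.
\emph{Probab. Theory Related Fields}, 171:53--95, 2018.

\bibitem{CoMi}
P.~Contucci and E.~Mingione.
A multi-scale spin-glass mean-field model.
\emph{Comm. Math. Phys.}, 368(3):1323--1344, 2019.

\bibitem{Eldan}
R.~Eldan.
Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation.
\emph{Probab. Theory Related Fields}, 176:737--755, 2020.

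\bibitem{EK}
F.~Engler and J.~Ko.
Synchronization of enriched spin glasses.
Preprint, arXiv:2611.03587, 2026.

\bibitem{Guerra}
F.~Guerra.
Broken replica symmetry bounds in the mean field spin glass model.
\emph{Comm. Math. Phys.}, 233(1):1--12, 2003.

\bibitem{Interp}
\emph{Interpolation is all you need: mean-field spin-glasses beyond convexity}.
Preprint, arXiv:2612.24240, 2026.

\bibitem{LML}
J.~L. Lebowitz and A.~Martin-L\"of.
On the uniqueness of the equilibrium state for Ising spin systems.
\emph{Comm. Math. Phys.}, 25:276--282, 1972.

\bibitem{MouNonconvex}
J.-C. Mourrat.
Nonconvex interactions in mean-field spin glasses.
\emph{Probab. Math. Phys.}, 2(2):281--339, 2021.

\bibitem{MouUninvert}
J.-C. Mourrat.
Un-inverting the Parisi formula.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 61(4):2709--2720, 2025.

\bibitem{OpenAI}
OpenAI.
The M\'ezard--Parisi formula for diluted spin glasses.
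Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{PanUltra}
D.~Panchenko.
The Parisi ultrametricity conjecture.
\emph{Ann. of Math. (2)}, 177(1):383--393, 2013.

\bibitem{PanMulti}
D.~Panchenko.
The free energy in a multi-species Sherrington--Kirkpatrick model.
\emph{Ann. Probab.}, 43(6):3494--3513, 2015.

\bibitem{Tal}
M.~Talagrand.
Large deviations, Guerra's and A.S.S. schemes, and the Parisi hypothesis.
\emph{J. Stat. Phys.}, 126:837--894, 2007.

\bibitem{Topkis}
D.~M. Topkis.
Minimizing a submodular function on a lattice.
\emph{Oper. Res.}, 26(2):305--321, 1978.

\end{thebibliography}

\end{document}
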